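\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hc}{\widehat{\mathbb{C}}}
\newcommand{\hy}{\mathbb{H}^3}
\newcommand{\circles}{\mathcal{C}}
\newcommand{\gn}{\mathfrak{g}_0}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inj}{inj}

\title{An elementary proof that nearly geodesic surfaces are filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han proved that in a closed hyperbolic $3$-manifold, every quasi-Fuchsian surface with constant close enough to $1$ is strongly filling, apart from finitely many classes of totally geodesic surfaces. His proof goes through minimal surfaces and the rigidity theorems of Ratner, Shah and Mozes--Shah. We give a short proof on the sphere at infinity which uses none of these. Its only analytic input is the compactness of normalized quasiconformal maps, and it applies to all quasicircles, whether or not they are limit sets. The main step is that a bounded, nearly round curve which approximates the real axis can be translated horizontally so that it approximates a parallel line.
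\end{abstract}

\section{Introduction}

Fix a closed hyperbolic $3$-manifold $M$, and identify the sphere at infinity of its universal cover $\hy$ with $\hc=\C\cup\{\infty\}$. Surfaces in $M$ are closed, connected, orientable, immersed and $\pi_1$-injective, and the \emph{class} of a surface is taken up to homotopy and commensurability. A surface is \emph{$K$-quasi-Fuchsian} if the limit sets of its lifts to $\hy$ are $K$-quasicircles. A Jordan curve \emph{separates} two points if they lie in different components of its complement. Following Rubinstein--Sageev \cite{RS}, a surface is \emph{strongly filling} if any two distinct points of $\hc$ are separated by the limit set of one of its lifts. We give a new proof of the following theorem.

\begin{theorem}[{Han \cite[Theorem 1.1]{Han}}]\label{main}
For every closed hyperbolic $3$-manifold $M$ there are $\epsilon_0,\gn>0$ with the following property. The $(1+\epsilon_0)$-quasi-Fuchsian surfaces in $M$ that are not strongly filling fall into finitely many classes, and each of these is the class of a totally geodesic surface of genus $<\gn$.
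\end{theorem}

By Kahn--Markovi\'c \cite{KM}, the theorem applies to infinitely many classes in every $M$. Han deduces from it a gap theorem for embedded surfaces and, through the criterion of Bergeron--Wise \cite{BW}, cubulations with one orbit of hyperplanes.

The surface plays no role in our argument. Let $G=PSL_2(\C)$, and let $\Gamma<G$ be the group of orientation-preserving deck transformations of $M$. Call a Jordan curve $\Lambda\subset\hc$ \emph{strongly filling} if any two distinct points of $\hc$ are separated by $\gamma\Lambda$ for some $\gamma\in\Gamma$. Theorem~\ref{main} is a consequence of the next statement.

\begin{theorem}\label{curves}
There are $\epsilon_0>0$ and round circles $C_1,\dots,C_m$, $m\geq0$, such that every $(1+\epsilon_0)$-quasicircle is either strongly filling or a $\Gamma$-translate of some $C_i$.
\end{theorem}

The proof in \cite{Han} replaces the surfaces by minimal ones, bounds their curvature by Seppi's estimate \cite{Sep}, and shows that their tangent planes become dense in the Grassmann bundle of $M$. Density comes from the closed-or-dense theorem of Ratner \cite{Rat} and Shah \cite{Sha} and the equidistribution theorem of Mozes--Shah \cite{MS}. Al Assal--Lowe \cite{AL} proved the density independently, with the same tools, for all manifolds of finite volume. Han--Jiang \cite{HJ} obtain strong filling for hypersurfaces of small curvature in higher dimensions, again by way of density. The proof below uses no minimal surfaces, no measures and no classification of orbit closures. It quotes only Theorem~\ref{compactness} on quasiconformal maps and the three basic properties of $\Gamma$ listed in Section~\ref{cocompact}.

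Here is the argument in outline. Take $K_n$-quasicircles in distinct $\Gamma$-orbits with $K_n\to1$, and let $X$ be the set of round circles on which their translates accumulate. Lemma~\ref{slide} says that bounded, nearly round curves converging to the real axis can be slid horizontally so as to converge to a parallel line, at any prescribed distance. We use it twice. Applied to the quasicircles, it shows that $X$ contains two tangent circles, which we view as parallel lines. Applied to small perturbations of one of these lines, it shows that in suitable coordinates $X$ contains all horizontal lines. If two points were not separated by $X$, every translate of the pair would then be horizontal, and a short computation rules this out.

\subsection{The relation with the rigidity of unipotent flows}

Horizontal translations form a unipotent group, and several ideas below come from the theory of unipotent flows. Passing to a minimal set and exploiting its near returns, as in Lemma~\ref{pencil}, is the method of Margulis \cite{Mar}. It was applied to geodesic planes by Shah \cite{Sha}, and developed in the language of circles by McMullen--Mohammadi--Oh \cite{MMO}. Lemma~\ref{slide} is a geometric version of the familiar device of stopping two nearby unipotent orbits when they first drift apart. The passage from quasicircles to a closed invariant set of round circles appears in Calegari--Marques--Neves \cite{CMN}.

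The statements of Lemmas~\ref{pencil} and~\ref{separate} follow from the Ratner--Shah theory, so only their proofs are at issue here. The simplification is that we follow the drift of one curve and not that of a group element. This needs no matrix estimates and no additional invariance of the minimal set, and one lemma serves for both round circles and quasicircles. We also never have to identify the closed orbits, or to ask whether there are finitely many.

Section~\ref{prelim} collects the background, and Section~\ref{proofs} proves the two theorems.

\section{Preliminaries}\label{prelim}

\subsection{Quasicircles}

We give $\hc$ the spherical metric, and convergence of compact sets means Hausdorff convergence. If $g_n\to g$ in $G$ and $\Lambda_n\to\Lambda$, then $g_n\Lambda_n\to g\Lambda$. Let $\circles$ be the space of round circles in $\hc$, lines included. For $s,t\in\R$ put
\[
L_t=\{z\in\C:\im z=t\}\cup\{\infty\},\qquad u_s(z)=z+s,\qquad U=\{u_s:s\in\R\}.
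\]
The group $U$ preserves each horizontal line $L_t$.

A \emph{$K$-quasicircle} is the image of $L_0$ under a $K$-quasiconformal homeomorphism of $\hc$. A sequence $\Lambda_n$ is \emph{asymptotically round} if $\Lambda_n$ is a $K_n$-quasicircle and $K_n\to1$. In that case $g_n\Lambda_n$ is also asymptotically round, for any $g_n\in G$.

\begin{theorem}[{\cite[\S I.5 and \S II.5]{LV}}]\label{compactness}
Let $f_n$ be $K_n$-quasiconformal homeomorphisms of $\hc$ with $K_n\to1$. If the mutual distances of $f_n(0),f_n(1),f_n(\infty)$ are bounded away from $0$, then a subsequence of $f_n$ converges uniformly to a M\"obius transformation.
\end{theorem}

\begin{lem}\label{round}
Let $\Lambda_n$ be asymptotically round, with spherical diameters bounded away from $0$. Then a subsequence converges to a round circle $C$. Along this subsequence, if $p_n\to p$, $q_n\to q$ and $C$ separates $p$ and $q$, then $\Lambda_n$ separates $p_n$ and $q_n$ for large $n$.
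\end{lem}

\begin{proof}
Write $\Lambda_n=f_n(L_0)$ with $f_n$ a $K_n$-quasiconformal map and $K_n\to1$. Being connected, $\Lambda_n$ contains three points whose mutual distances are bounded below independently of $n$. After precomposing $f_n$ with an element of $G$ preserving $L_0$, these are $f_n(0),f_n(1),f_n(\infty)$. By Theorem~\ref{compactness}, a subsequence of $f_n$ converges uniformly to some $f\in G$, and then $\Lambda_n\to C=f(L_0)$. The points $f_n^{-1}(p_n)$ and $f_n^{-1}(q_n)$ converge to $f^{-1}(p)$ and $f^{-1}(q)$, so they eventually lie on opposite sides of $L_0$.
\end{proof}

\subsection{Cocompactness and invariant sets of circles}\label{cocompact}

We use three standard consequences of the compactness of $M$. They also hold for every conjugate of $\Gamma$, so we are free to change coordinates on $\hc$.
\begin{enumerate}
\item[(a)] The space $G/\Gamma$ is compact. Thus every sequence in $G$ has a subsequence of the form $h_n\gamma_n$, with $\gamma_n\in\Gamma$ and $h_n$ convergent in $G$.
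\item[(b)] Every nontrivial element of $\Gamma$ has translation length at least $2\inj(M)>0$. Recall that $z\mapsto az+b$ has translation length $\bigl|\log|a|\bigr|$.
\item[(c)] Every $\Gamma$-orbit in $\hc$ is dense.
\end{enumerate}

Let $X\subset\circles$ be closed and $\Gamma$-invariant. For $x=g\Gamma\in G/\Gamma$ put $X(x)=gX$, which is the set $X$ seen in the coordinates given by $g$. Then $X(hx)=hX(x)$ for $h\in G$, and
\begin{equation}\label{closed}
x_n\to x,\quad C_n\in X(x_n),\quad C_n\to C\in\circles\qquad\Longrightarrow\qquad C\in X(x).
\end{equation}
Indeed, we can write $x_n=g_n\Gamma$ with $g_n\to g$, and then the circles $g_n^{-1}C_n\in X$ converge to $g^{-1}C$.

\section{Strongly filling quasicircles and surfaces}\label{proofs}

\subsection{Sliding a nearly round curve}

\begin{lem}\label{slide}
Let $\Lambda_n$ be asymptotically round, with $\Lambda_n\to L_0$ and $\infty\notin\Lambda_n$. For every $t>0$ there are $s_n\in\R$ such that a subsequence of $\Lambda_n-s_n$ converges to $L_t$ or to $L_{-t}$.
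\end{lem}

\begin{proof}
Choose $z_n\in\Lambda_n$ with $z_n\to0$; we may assume $|\im z_n|<t$. As a compact subset of $\C$, the curve $\Lambda_n$ has a \emph{leftmost} point, where $\re z$ is minimal. Travel along $\Lambda_n$ from $z_n$, and stop at the first point $w_n$ which is leftmost or satisfies $|\im w_n|=t$. The arc $\alpha_n$ so traversed lies in the strip $|\im z|\leq t$. Put $s_n=\re w_n$.

We have $|s_n|\to\infty$. Otherwise a subsequence of $w_n$ converges to a point $w\in\C$, and $w$ is real because $\Lambda_n\to L_0$. For large $n$ in this subsequence, $|\im w_n|<t$, and $w_n$ is not leftmost because $\Lambda_n$ passes close to $w-1$. This contradicts the choice of $w_n$.

The curve $\Lambda_n-s_n$ contains the bounded point $i\im w_n$ and the point $z_n-s_n\to\infty$. By Lemma~\ref{round}, along a subsequence $\im w_n\to\tau$ and $\Lambda_n-s_n$ converges to a straight line $C$ through $i\tau$. For each $R>0$ and all large $n$, the arc $\alpha_n-s_n$ contains a point with $|\re z|=R$ and $|\im z|\leq t$. Hence $C$ contains such a point for every $R$, which forces $C=L_\tau$. In particular $\Lambda_n-s_n$ eventually has points of negative real part, so $w_n$ is not leftmost. Therefore $|\im w_n|=t$ for large $n$, and $\tau=\pm t$.
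\end{proof}

\subsection{The limiting circles include a tangent pair}

Given a sequence of curves $\Lambda_n$, its \emph{limiting circles} are the round circles of the form $\lim_k\gamma_k\Lambda_{n_k}$, with $\gamma_k\in\Gamma$ and $n_k\to\infty$. They form the closed $\Gamma$-invariant subset
\[
X=\circles\cap\bigcap_{N\geq1}\overline{\bigcup_{n\geq N}\{\gamma\Lambda_n:\gamma\in\Gamma\}}
\]
of $\circles$, the closures being taken in the Hausdorff metric.

\begin{lem}\label{tangent}
If the $\Lambda_n$ are asymptotically round and lie in pairwise distinct $\Gamma$-orbits, then $X$ contains two distinct tangent circles.
\end{lem}

\begin{proof}
We may replace each $\Lambda_n$ by a $\Gamma$-translate, which does not change $X$, and pass to subsequences, which can only shrink $X$. By (a), applied to elements of $G$ sending two points of $\Lambda_n$ to $0$ and $\infty$, we may thus assume that the diameters of the $\Lambda_n$ are bounded away from $0$. By Lemma~\ref{round} and a change of coordinates, we may assume $\Lambda_n\to L_0$. In particular $L_0\in X$.

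At most one $\Lambda_n$ equals $L_0$, and we discard it. A Jordan curve cannot properly contain another, so there is a point $\xi_n\in L_0-\Lambda_n$. Let $r_n$ be a rotation of the sphere which preserves $L_0$ and sends $\xi_n$ to $\infty$. Rotations are isometries, so $r_n\Lambda_n\to L_0$, and $\infty\notin r_n\Lambda_n$. Lemma~\ref{slide} with $t=1$ gives elements $g_n=u_{-s_n}r_n$ such that, along a subsequence and for one choice of sign,
\[
g_nL_0=L_0,\qquad g_n\Lambda_n\to L_{\pm1}.
\]
By (a) we may assume $g_n=h_n\gamma_n$, with $\gamma_n\in\Gamma$ and $h_n\to h$. Then $\gamma_nL_0\to h^{-1}L_0$ and $\gamma_n\Lambda_n\to h^{-1}L_{\pm1}$. Both limits belong to $X$, and they are tangent at $h^{-1}(\infty)$.
\end{proof}

\subsection{A tangent pair forces separation}

In this subsection $X$ is any closed $\Gamma$-invariant subset of $\circles$.

\begin{lem}\label{pencil}
If $X$ contains two distinct tangent circles, then $X(x)$ contains every horizontal line for some $x\in G/\Gamma$.
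\end{lem}

\begin{proof}
Some element of $G$ sends the tangent circles to $L_0$ and $L_1$. So the set of $x$ with $L_0,L_1\in X(x)$ is nonempty. It is $U$-invariant, and compact by \eqref{closed}. By Zorn's lemma it contains a minimal nonempty closed $U$-invariant set $Y$. For each $\tau\in\R$, the set $\{x\in Y:L_\tau\in X(x)\}$ is closed and $U$-invariant, so it is empty or all of $Y$. Hence the closed set
\[
T=\{\tau\in\R:L_\tau\in X(y)\}
\]
does not depend on $y\in Y$. Fix $y\in Y$.

\emph{Near returns move $\infty$.} Choose integers $k_1<k_2<\cdots$ such that $y_n=u_{k_n}y$ converges. Then $y_{n+1}=g_ny_n$ with $g_n\to\mathrm{id}$ in $G$. The element $u_{k_n-k_{n+1}}g_n$ fixes $y_n$, so it is conjugate to an element of $\Gamma$. It is nontrivial for large $n$, because $k_{n+1}-k_n\geq1$. If $g_n$ fixed $\infty$ for infinitely many $n$, these elements would have the form $z\mapsto a_nz+b_n$ with $a_n\to1$, contrary to (b). So for large $n$ the point $g_n^{-1}(\infty)$ is finite, and lies on at most one of $L_0$ and $L_1$. Thus there is $j\in\{0,1\}$ such that, along a subsequence, the circles $C_n=g_nL_j$ satisfy
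\[
C_n\in X(y_{n+1}),\qquad C_n\to L_j,\qquad \infty\notin C_n.
\]

\emph{The set $T$ contains an interval.} Let $t>0$. By Lemma~\ref{slide}, translated vertically by $j$, there are $s_n\in\R$ such that a subsequence of $C_n-s_n$ converges to $L_{j+t}$ or $L_{j-t}$. These circles belong to $X(u_{-s_n}y_{n+1})$, and the points $u_{-s_n}y_{n+1}$ lie in the compact set $Y$. By \eqref{closed}, $j+t\in T$ or $j-t\in T$. So either $T\supset(j,\infty)$, or the open set $\{t>0:j+t\notin T\}$ is nonempty and $j-t\in T$ for all $t$ in it. In both cases $T$ has an interior point $\tau$.

Finally, let $h_n(z)=n(z-i\tau)$. Each horizontal line belongs to $h_nX(y)=X(h_ny)$ for all large $n$. By \eqref{closed}, any subsequential limit $x$ of $h_ny$ has the required property.
\end{proof}

\begin{lem}\label{separate}
If some $X(x)$ contains every horizontal line, then any two distinct points of $\hc$ are separated by a circle in $X$.
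\end{lem}

\begin{proof}
After a change of coordinates, $X$ itself contains every horizontal line. Suppose that no circle in $X$ separates $p\neq q$. The same is true of each $\Gamma$-translate of this pair. By (c), there is a translate $(p',q')$ with $p'\notin\{p,q\}$, and after moving all four points by one element of $\Gamma$ we may assume that they are finite.

Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, with $ad-bc=1$, be such that $z=\gamma^{-1}(\infty)$ is not one of $\infty,p,q,p',q'$. No horizontal line separates $\gamma p$ and $\gamma q$, so
\[
\gamma p-\gamma q=\frac{p-q}{(cp+d)(cq+d)}=\frac{p-q}{c^2(z-p)(z-q)}
\]
is real. Likewise $\gamma p'-\gamma q'$ is real, and therefore so is the ratio
\[
\frac{\gamma p-\gamma q}{\gamma p'-\gamma q'}=\frac{p-q}{p'-q'}\cdot\frac{(z-p')(z-q')}{(z-p)(z-q)}.
\]
By (c), these points $z$ are dense in $\C$. A rational function which is real on a dense set is constant. But the right-hand side vanishes at $z=p'$ and is not identically zero, a contradiction.
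\end{proof}

\subsection{Nearly geodesic surfaces are strongly filling}

\begin{proof}[Proof of Theorem~\ref{curves}]
We claim that for some $\epsilon_1>0$, the $(1+\epsilon_1)$-quasicircles that are not strongly filling lie in finitely many $\Gamma$-orbits. If not, we can choose inductively an asymptotically round sequence $\Lambda_n$ in pairwise distinct orbits, and points $p_n\neq q_n$ which no translate of $\Lambda_n$ separates. Apply (a) to elements of $G$ sending $(p_n,q_n)$ to $(0,\infty)$. After replacing each pair by a $\Gamma$-translate and passing to a subsequence, we get $p_n\to p$ and $q_n\to q$ with $p\neq q$.

By Lemmas~\ref{tangent}, \ref{pencil} and~\ref{separate}, some limiting circle $C=\lim_k\gamma_k\Lambda_{n_k}$ of this subsequence separates $p$ and $q$. By Lemma~\ref{round}, $\gamma_k\Lambda_{n_k}$ separates $p_{n_k}$ and $q_{n_k}$ for some $k$. This contradiction proves the claim.

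Lemma~\ref{round}, applied to a constant sequence, shows that a curve which is a $(1+\epsilon)$-quasicircle for every $\epsilon>0$ is round. So for small enough $\epsilon_0\in(0,\epsilon_1]$, the only $(1+\epsilon_0)$-quasicircles in the finitely many orbits above are round circles. Let $C_1,\dots,C_m$ represent the orbits of these circles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\epsilon_0$ and $C_1,\dots,C_m$ from Theorem~\ref{curves}, and let $P_i\subset\hy$ be the geodesic plane bounded by $C_i$. Let $S$ be a $(1+\epsilon_0)$-quasi-Fuchsian surface which is not strongly filling. The $\Gamma$-translates of the limit set of a lift of $S$ are again limit sets of lifts, so some lift has limit set $C_i$ for some $i$.

The corresponding conjugate $H$ of $\pi_1(S)$ acts freely and properly on $P_i$. The surface $H\backslash P_i$ is homotopy equivalent to $S$, hence closed and homeomorphic to $S$. Since $M$ is aspherical, $S$ is homotopic to the totally geodesic immersion $H\backslash P_i\to M$. Since $H\backslash P_i$ is compact, $H$ has finite index in the stabilizer of $P_i$ in $\pi_1(M)$. So any two surfaces with the same $i$ are commensurable. There are therefore at most $m$ exceptional classes, each containing a totally geodesic surface, and we take $\gn$ larger than the genera of these surfaces.
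\end{proof}

\begin{rem}
One further citation, not needed above, gives density. By Veech \cite{Vee}, the group of all translations $z\mapsto z+b$, $b\in\C$, has only dense orbits in $G/\Gamma$. This group permutes the horizontal lines. So Lemma~\ref{pencil} and \eqref{closed} give $L_0\in X(x)$ for every $x$, that is, $X=\circles$. Hence every round circle is a limiting circle of any sequence as in Lemma~\ref{tangent}. This is the counterpart at infinity of the density theorems \cite[Theorem 1.4]{Han} and \cite[Theorem 1.1]{AL} for closed $M$.
\end{rem}

\end{document}
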